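\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{problemalpha}[theoremalpha]{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\def\P{\mathbb{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}

\title[The degree and the rational quotient]{A sharp degree bound for projective manifolds that are not rationally connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X \subset \P^r$ be a non-degenerate smooth projective variety of degree $d$ whose maximal rationally connected quotient has dimension $k \geq 1$. We prove that $d \geq k(r-k)+2$ and determine all cases of equality. The cases $k=1$ and $k=\dim X$ are theorems of Ionescu and of Kwak and Park. As a consequence, we extend the Kwak--Park classification of manifolds that are not rationally connected from $d \leq r+2$ to $d \leq 2r-2$. We also give an explicit list of such manifolds of dimension $n \geq 3$ and degree $d \leq r+n+1$.
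\end{abstract}

\maketitle

\section*{Introduction}

A non-degenerate smooth curve of positive genus in $\P^r$ has degree at least $r+1$, and a non-ruled surface has degree at least $2r-2$. Both facts have been extended to a non-degenerate smooth projective variety $X \subset \P^r$ of dimension $n$, codimension $e$, and degree $d$. P. Ionescu, building on \cite{Io1}, showed in \cite{Io2} that $X$ is rationally connected when $d \leq r$. The main theorem of S. Kwak and J. Park (\cite[Theorem A]{KP}) covers $d \leq r+2$. In that range $X$ is rationally connected unless it is a hypersurface, a K3 surface in $\P^4$, a curve of genus $1$ or $2$, or an elliptic scroll. Using work of F. Zak (\cite{Z}), they also proved that $d \geq ne+2$ when $X$ is not uniruled, with equality only for Calabi-Yau Castelnuovo varieties (\cite[Theorem B and Section 7]{KP}). More recent work on small degree (\cite{P}, \cite{Fe}) concerns complete intersections in the range $d<n$.

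In this paper, we show that these results are instances of one inequality, valid in all dimensions and codimensions. Recall that the maximal rationally connected (MRC) quotient of $X$ has dimension $0$ exactly when $X$ is rationally connected, and dimension $n$ exactly when $X$ is not uniruled.

\begin{theoremalpha}\label{A}
Let $X \subset \P^r$ be a non-degenerate smooth projective variety of dimension $n$ and degree $d$ whose MRC quotient has dimension $k \geq 1$. Then
$$
d \geq k(r-k)+2.
$$
Equality holds precisely in the following cases:
\begin{enumerate}[\indent$(a)$]
\item $k=1$, and $X$ is an elliptic normal curve or an elliptic normal scroll.
\item $k=n \geq 2$, and $X$ is a Calabi-Yau Castelnuovo variety of degree $ne+2$.
\item $k=n-1 \geq 2$, and $X \subset \P^{2n+1}$ is the Segre product of $\P^1$ and a smooth hypersurface of degree $n+1$ in $\P^n$.
\end{enumerate}
\end{theoremalpha}

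The new content is the range $1<k<n$. It allows us to replace $r+2$ by $2r-2$ in the classification of Kwak and Park.

\begin{corollaryalpha}\label{B}
Let $X \subset \P^r$ be a non-degenerate smooth projective variety of dimension $n \geq 2$ and degree $d \leq 2r-2$. Then $X$ is one of the following:
\begin{enumerate}[\indent$(a)$]
\item a rationally connected variety;
\item a hypersurface of degree $d \geq r+1$;
\item a K3 surface, a complete intersection of type $(2,n+1)$, or the Segre product in $\P^7$ of $\P^1$ and a quartic surface $(d=2r-2)$;
\item a variety with a morphism onto a curve of positive genus whose general fiber is rationally connected.
\end{enumerate}
In particular, $X$ is simply connected if and only if $h^1(\cO_X)=0$.
\end{corollaryalpha}

The list is no longer complete for $d=2r-1$, as there is a scroll of degree $9$ in $\P^5$ over a K3 surface (see \cite{BSS}).

Kwak and Park asked in \cite[Problem C]{KP} for a classification in the range $d \leq r+n+1$, which L. Ein had carried out for surfaces (\cite{E}). We answer this for the varieties that are not rationally connected.

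\begin{theoremalpha}\label{C}
Let $X \subset \P^r$ be a non-degenerate smooth projective variety of dimension $n \geq 3$ and degree $d \leq r+n+1$. If $X$ is not rationally connected, then it is one of the following:
\begin{enumerate}[\indent$(a)$]
\item a hypersurface of degree $d \geq r+1$, or a complete intersection of type $(2,n+1)$;
\item a threefold of degree $9$ in $\P^5$;
\item a scroll over a curve of genus $q \in \{1,2,3\}$, with $d \geq r+n+q-2$ if $q \geq 2$.
\end{enumerate}
\end{theoremalpha}

The threefolds in $(b)$ are classified in \cite{BSS}. Taking $d \leq r+2$ in Theorem \ref{C} gives back \cite[Theorem A]{KP} for $n \geq 3$.

Let us describe the proof of Theorem \ref{A}. A general $k$-dimensional linear section $Y$ of $X$ dominates the MRC quotient $Z$, so it is not uniruled. This gives only $d \geq ke+2$. We find the missing term $k(n-k)$ by moving $Y$ while keeping a curve section $C$, or a finite section $\Gamma$, fixed. The ramification divisors of $Y$ over $Z$ then form a large linear system on $C$, and we apply Castelnuovo's method to this system and to $\cO_C$ at the same time. When the sectional genus is large, we also use a double point inequality along a general fiber of $X \dashrightarrow Z$.

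Section \ref{curves} contains the Castelnuovo theory that we need. It does not apply to divisors on varieties of minimal degree, which are treated in Section \ref{minimal}. Sections \ref{ram} and \ref{dp} study ramification divisors and double points. We prove Theorem \ref{A} and Corollary \ref{B} in Section \ref{proofA}, and Theorem \ref{C} in Section \ref{proofC}.

For $2 \leq k \leq n-2$ the inequality of Theorem \ref{A} is strict, and we do not determine the smallest degree. The following bound agrees with ours for $k=1,n-1,n$ and is stronger otherwise.

\begin{problemalpha}
Decide whether $d \geq ke+1+\binom{n}{k}$ always holds in Theorem \ref{A}.
\end{problemalpha}

\subsection*{Conventions}
The ground field is $\C$.
\begin{enumerate}[(1)]
\item $X \subset \P^r$ is always non-degenerate and smooth, of dimension $n$, codimension $e$, degree $d$, and sectional genus $g$. Its hyperplane class is $H$.
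\item $V$ is the space of linear forms on $\P^r$, and $V_T \subset V$ consists of those vanishing on $T$. We fix very general linear sections $\Gamma \subset C \subset X$ of dimensions $0$ and $1$. Thus $\dim V_\Gamma=n$ and $\dim V_C=n-1$.
\item A \emph{fibration} is a rational map $f \colon X \dashrightarrow Z$ to a smooth projective variety, with $0<\dim Z<n$, that restricts to a smooth proper morphism $X^0 \to Z^0$ with connected fibers between dense open sets. A general fiber then misses a non-zero effective divisor. Hence $\Pic(X) \neq \Z$, and $e \geq n-1$ by the Barth-Larsen Theorem (\cite[Section 3.2]{L}).
\item For $0<k<n$, the map to the MRC quotient $Z$ is a fibration with rationally connected general fiber (\cite[IV.5]{K}). The variety $Z$ is not uniruled (\cite{GHS}). The canonical divisor of a non-uniruled manifold is pseudo-effective (\cite{BDPP}).
\item We write $z_+=\max\{z,0\}$, and ACM means arithmetically Cohen-Macaulay.
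\end{enumerate}

\section{Curve sections}\label{curves}

In this section, we bound the speciality of line bundles on $C$. We assume that $e \geq 2$ and $2g-2 \geq d$, so that $d \geq 2e+2$ by Clifford's theorem. Put $s:=e+1$.

After trivializing line bundles on $\Gamma$, we regard spaces of sections on $\Gamma$ as subspaces of the algebra $\C^\Gamma$. Let $W$ be the image of $V$; it has dimension $s$. A non-zero subspace $P \subset \C^\Gamma$ is \emph{uniform} if each of its non-zero elements has fewer than $\dim P$ zeros. The monodromy group of the hyperplane sections of $C$ is the full symmetric group (\cite[III.1]{ACGH}). Hence every non-zero subspace that varies algebraically with the hyperplane is uniform.

The second part of the next lemma is a case of a theorem of Mirandola and Z\'emor (\cite{MZ}). We include a proof.

\begin{lemma}\label{prod}
Let $P,Q \subset \C^\Gamma$ be uniform, and let $p=\dim P$.
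\begin{enumerate}[\indent$(1)$]
\item $\dim PQ \geq \min\{d,\, p+\dim Q-1\}$.
\item If $p \geq 2$ and $\Gamma$ lies on no rational normal curve, then
$$\dim WP \geq \min\{d-1,\, p+s\}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a subset of $\Gamma$ with at most $p+\dim Q-1$ points. For each of its points, some product of an element of $P$ and an element of $Q$ vanishes at exactly the other points of the subset.

(2) If this fails, then $\dim WP=p+e \leq d-2$ by (1). Take any $T \subset \Gamma$ with $p-2$ points, so that $\Gamma':=\Gamma \setminus T$ has at least $e+4$ points. The elements of $P$ vanishing on $T$ form a pencil $P'$. By uniformity, $P'=\langle a,ta \rangle$ on $\Gamma'$, where $a$ is nowhere zero and $t$ is injective. Since $WP$ surjects onto $\C^T$, we have $\dim WP' \leq e+2$.

Thus there are independent $w_1,\ldots,w_e \in W$ with $tw_i \in W$ on $\Gamma'$. The $2 \times e$ matrix of linear forms with columns $(w_i,tw_i)$ is $1$-generic, because $t$ is injective and $W$ is uniform. Its minors therefore define a rational normal curve (\cite[Chapter 6]{Ei}), which contains $\Gamma'$. Since $T$ was arbitrary and $e+3$ points of $\Gamma$ lie on only one rational normal curve, this curve contains $\Gamma$.
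\end{proof}

We say that a line bundle $M$ on $C$ has \emph{type $(u_0,u)$} if $h^0(M) \geq u_0$ and the image of $H^0(M(1))$ in $\C^\Gamma$ contains $WU$ for a uniform subspace $U$ with $\dim U \geq u$. Put $\beta(z):=z_+$ for $z \neq 0$ and $\beta(0):=1$, and let
$$
\pi:=\sum_{j \geq 1} \beta(d-js).
$$
This is the second genus bound of Eisenbud and Harris (\cite[Chapter 3]{H}). Explicitly,
\begin{equation}\label{pi}
2\pi-2=\begin{cases} (j-1)d & \text{if } d=js,\\ (j-1)d+(j+1)z-2<jd & \text{if } d=js+z,\ 0<z<s. \end{cases}
\end{equation}

\begin{proposition}\label{cast}
Assume that $X$ lies on no $(n+1)$-fold of degree $e$. Let $M$ have type $(u_0,u)$ with $u \geq 2$.
\begin{enumerate}[\indent$(1)$]
\item We have $g \leq \pi$. If $g=\pi$, then $X$ is ACM and $h^1(\cO_C(j-1)) \neq 0$ whenever $js \leq d$.
\item If $C$ is linearly normal, then $h^1(M) \leq \sum_{j \geq 1} \beta(d-js-u)$.
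\item If $C$ is not linearly normal, then
$$g \leq \sum_{j \geq 1}(d-js-1)_+ \quad\text{and}\quad h^1(M) \leq \sum_{j \geq 1}(d-js-u+1)_+.$$
\item In both cases, $h^1(M) \leq \sum_{j \geq 1}(d-je-u)_+$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A_j$ and $B_j$ be the images of $H^0(M(j))$ and $H^0(\cO_C(j))$ in $\C^\Gamma$. The restriction sequences give
$$
h^1(M)=\sum_{j \geq 1}\codim A_j, \qquad h^1(\cO_C(i))=\sum_{j>i}\codim B_j.
$$
We have $A_1 \supset WU$, $A_{j+1} \supset B_1A_j$, $B_{j+1} \supset B_1B_j$, and $B_1 \supset W$. Lemma \ref{prod} (1) gives (4). It also gives (3), where $\dim B_1 \geq s+1$. Note that $g<\pi$ in the case (3).

Now let $C$ be linearly normal. Then so are the higher dimensional linear sections, and every quadric through $\Gamma$ lifts to a quadric through $X$. Suppose that $\Gamma$ lies on a rational normal curve. As $d>2e$, this curve is the intersection of the quadrics through $\Gamma$. The base locus of the quadrics through $X$ then has a component of dimension $n+1$ and degree $e$ containing $X$, contrary to our assumption.

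So both parts of Lemma \ref{prod} apply. For uniform $P$ with $\dim P \geq 2$, they show that $\codim P \leq \beta(z)$ implies $\codim WP \leq \beta(z-s)$. This proves (2), and also
$$\codim B_j \leq \codim W^j \leq \beta(d-js).$$
Hence $g \leq \pi$. If $g=\pi$, these are all equalities, which gives the non-vanishing in (1). Moreover $B_j=W^j$ for all $j$, so $C$ is projectively normal and $X$ is ACM.
\end{proof}

\section{Divisors on varieties of minimal degree}\label{minimal}

In this section, we treat the case excluded from Proposition \ref{cast}. It produces the products in Theorem \ref{A}.

\begin{proposition}\label{mindeg}
Assume that the MRC quotient of $X$ has dimension $k$ with $2 \leq k<n$, and that $d \leq k(r-k)+2$. If $X$ lies on an $(n+1)$-fold $Q$ of degree $e$, then $X$ is as in Theorem \ref{A} $(c)$.
\end{proposition}

\begin{proof}
We have $n \geq 3$, $e \geq 2$, and $\Pic(X) \neq \Z$. By \cite{EH}, $Q$ is a quadric of rank at least $5$, a cone over the Veronese surface, or a rational normal scroll. In the first case $X$ is a complete intersection by Klein's theorem, contradicting $\Pic(X) \neq \Z$.

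In the other cases the vertex $\Lambda$ of $Q$ has dimension less than $n$. Therefore,
\begin{equation}\label{vertex}
\text{at no point of $X$ do all forms in $V_\Lambda$ vanish to second order on $X$.}
\end{equation}
If $Q$ is a cone over the Veronese surface, then $\dim \Lambda=n-2$. So $H \sim 2G$ on $X$, and $V_\Lambda$ is spanned by the pairwise products of three sections of $G$. As $G$ is ample and $n \geq 3$, these sections have a common zero, contradicting \eqref{vertex}.

Thus $Q$ is the image of $\P:=\P(\bigoplus_{i=0}^n \cO_{\P^1}(a_i))$, where $a_i \geq 0$ and $\sum a_i=e$. The ruling induces a pencil $\langle \sigma_0,\sigma_1 \rangle \subset H^0(X,G)$ without fixed components. The coordinates restrict to $\sigma_0^{a_i-j}\sigma_1^j\tau_i$, where $\tau_i \in H^0(X,H-a_iG)$, and those with $a_i>0$ span $V_\Lambda$.

Suppose that the base locus $B$ of the pencil is non-empty. It has dimension $n-2$ and lies in $\Lambda$, so at most two $a_i$ are positive. By \eqref{vertex}, at each point of $B$ some $\tau_i$ with $a_i=1$ is non-zero. Since $e \geq 2$, exactly two $a_i$ are positive, say $1=a_1 \leq a_2$, and $B=\Lambda \simeq \P^{n-2}$. If $a_2 \geq 2$, the conormal bundle of $B$ in $X$ is generated by the two linear forms $\sigma_0\tau_1,\sigma_1\tau_1$. A line in $B$ then has ample normal bundle in $X$, so $X$ is rationally connected, which is false. If $a_2=1$, the other ruling of the quadric $Q$ induces the pencil $\langle \tau_1,\tau_2 \rangle$, which has no base point.

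We may therefore assume that $B=\emptyset$. Then $X$ embeds in $\P$ as a divisor of some class $aH+bG$, and
$$
d=ae+b, \qquad K_X=(a-n-1)H+(e+b-2)G.
$$
The general fiber of $X \to \P^1$ is not Fano by \cite{GHS}, so $a \geq n+1$. If some $a_i=0$, then $b \geq 0$, since otherwise $X$ contains a section of $\P$ of $H$-degree zero. But then $K_X$ is effective, although $X$ is uniruled. Hence all $a_i$ are positive, and $e \geq n+1$.

The discriminant of $X \to \P^1$ has degree $(a-1)^n((n+1)b+ae) \geq 0$. Thus
$$
ne \leq \tfrac{n}{n+1}\,ae \leq d \leq ke+k(n-k)+2,
$$
which gives $(n-k)(e-k) \leq 2$. Since $e \geq n+1$, we get $k=n-1$, $e=n+1$, and equality throughout. So all $a_i=1$ and $a=-b=n+1$. This means that $X$ has bidegree $(0,n+1)$ in $\P^1 \times \P^n$.
\end{proof}

\section{Ramification divisors of fibrations}\label{ram}

In this section, we construct the line bundles to which Proposition \ref{cast} will be applied. Let $f \colon X \dashrightarrow Z$ be a fibration with $k=\dim Z$, and let $F$ be a general fiber, of dimension $m=n-k$. Since $f$ is a morphism in codimension one, we can define
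$$
R:=K_X-f^*K_Z+mH, \qquad \rho:=R.H^{n-1}.
$$
The wedge product gives a map $\Omega_X^m(m) \to \cO_X(R)$. For a subscheme $T \subset X$, it induces
$$
\theta_T \colon \wedge^m V_T \to H^0(T,R), \qquad \ell_1 \wedge \cdots \wedge \ell_m \mapsto d\ell_1 \wedge \cdots \wedge d\ell_m.
$$
This section vanishes at $x \in T \cap X^0$ exactly when the linear space $\{\ell_1=\cdots=\ell_m=0\}$ is not transversal to the fiber at $x$. For $\ell_0,\ldots,\ell_m \in V$, we also have the Wronskian
$$
\sum_i (-1)^i \ell_i\, d\ell_0 \wedge \cdots \wedge \widehat{d\ell_i} \wedge \cdots \wedge d\ell_m \in H^0(X,R+H).
$$

\begin{lemma}\label{type}
If $\theta_\Gamma$ is injective, then $R|_C$ has type $\left(\binom{n-1}{m},\binom{n}{m}\right)$. If its kernel contains no non-zero decomposable vector, then $R|_C$ has type $(m(k-1)+1,\,mk+1)$.
\end{lemma}

\begin{proof}
Let $U$ be the image of $\theta_\Gamma$. For $\ell_1,\ldots,\ell_m \in V_\Gamma$, the Wronskian restricts to $\ell_0\theta_\Gamma(\ell_1 \wedge \cdots \wedge \ell_m)$. So the image of $H^0(C,R+H)$ contains $WU$. Also $h^0(C,R) \geq \dim \theta_\Gamma(\wedge^m V_C)$. This gives the first assertion. For the second, a linear space missing a Grassmannian has codimension greater than the dimension of that Grassmannian.
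\end{proof}

\subsection{Linear spaces and scrolls as fibers}

\begin{lemma}\label{linear}
If $F$ is a linear space, then $\theta_\Gamma$ is injective.
\end{lemma}

\begin{proof}
We have $X^0=\P(E)$ for a quotient $E$ of $V \otimes \cO_{Z^0}$ of rank $m+1$. Regard $\phi \in V^n$ as a map $\cO^n \to E$, and let $D_\phi \subset Z^0$ be the zero scheme of $\wedge^{m+1}\phi$. If $\phi$ is a basis of $V_\Gamma$, then $D_\phi$ is the reduced scheme $f(\Gamma)$. At $f(x)$, for $x \in \Gamma$, the image of $\phi$ is the space of linear forms on the fiber that vanish at $x$. So $\ker \theta_\Gamma$ is the kernel of
\begin{equation}\label{minors}
\wedge^m \phi \colon \wedge^m \C^n \to H^0(D_\phi,\wedge^m E).
\end{equation}

Let $F=f^{-1}(z)$, and let $\mathfrak m$ be the maximal ideal of $z$. Since $V_F$ generates $N^*_{F/X}(1)$, differentiation along any non-zero tangent vector at $z$ maps $V_F$ onto the fiber $E_z$. Take a general $\phi_0 \in V_F^n$. Its linear part at $z$ is then an $(m+1) \times (m+k)$ matrix of linear forms in $k$ variables, of maximal rank away from the origin. By the Eagon-Northcott resolution (\cite[Appendix 2]{Ei}), its maximal minors are a basis of the forms of degree $m+1$. In particular, $D_{\phi_0}$ is defined near $z$ by $\mathfrak m^{m+1}$.

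Suppose that $\kappa \in \wedge^m \C^n$ maps into $\mathfrak m^{m+1}(\wedge^m E)$. For each $v \in \C^n$, the vector $\kappa \wedge v$ maps into $\mathfrak m^{m+2}\det E$, so $\kappa \wedge v=0$. Hence $\kappa=0$. Thus \eqref{minors} is injective for $\phi_0$, even after localizing at $z$.

The total space of the schemes $D_\phi$ is determinantal of the expected codimension, hence Cohen-Macaulay. It is therefore finite and flat over $V^n$ in an analytic neighborhood of $(z,\phi_0)$. So injectivity persists for general $\phi$.
\end{proof}

\begin{lemma}\label{scroll}
Assume that $k \geq 2$, $m \geq 3$, and $\rho \leq d$. If $F$ is a scroll over $\P^1$, then $C$ carries a line bundle of degree at most $\rho$ and of type $\left(\binom{n-1}{m-1},\binom{n}{m-1}\right)$.
\end{lemma}

\begin{proof}
The rulings of the fibers define a fibration $f' \colon X \dashrightarrow Z'$ with fibers $\P^{m-1}$. Choose $Z'$ so that its maps to $Z$ and to the Grassmannian are morphisms. Let $E$ be the tautological quotient bundle of rank $m$ on $Z'$. Define $R'$ and $\rho'$ using $f'$, and put $\tau:=-f'^*K_{Z'/Z}.C$. Then $\rho'=\rho+\tau-d$. By Lemmas \ref{type} and \ref{linear}, $R'|_C$ has the required type, so it is enough to prove $\tau \leq d$.

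The Wronskians of $f'$ are the Pl\"ucker coordinates of its fibers. Hence
$$
\deg f'^*E|_C \leq \rho'+d=\rho+\tau.
$$
Let $x \in C$ be general, and let $L \simeq \P^1$ be the fiber of $Z' \to Z$ through $f'(x)$. The space $V_x$ generates a subsheaf $E'$ of colength one in the ample bundle $E|_L$, so $h^0(E'^\vee) \leq 1$. Now $V_C$ is a general subspace of $V_x$ of dimension $n-1 \geq m+1$. Thus $m+1$ of its elements give a surjection $\cO_L^{m+1} \to E'$. If the maximal minors of this map spanned a space of dimension at most two, then $\cO_L^{m-1}$ would be a direct summand of $E'$. This is impossible for $m \geq 3$.

We obtain from $\wedge^m V_C$ three sections $\sigma_0,\sigma_1,\sigma_2$ of $\det E$ that vanish along $f'(C)$ and are independent on $L$. Let $1 \leq b_0<b_1<b_2$ be the vanishing sequence of their span on $L$ at $f'(x)$. Let $v$ be the image of a local generator under the natural map $\omega_{Z'/Z}^{-1} \to T_{Z'}$. At a general point of $C$, each vector $(v^b\sigma_j)_j$ is a combination of the vectors $(v^{b_i}\sigma_j)_j$ with $b_i \leq b$. So the generalized Wronskians $\det(v^{b_i}\sigma_j)$ glue to a non-zero section of the pull-back to $C$ of $(\det E)^3 \otimes \omega_{Z'/Z}^{b_0+b_1+b_2}$. Therefore
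$$(b_0+b_1+b_2)\tau \leq 3(\rho+\tau).$$
Since $b_0+b_1+b_2 \geq 6$, we get $\tau \leq \max\{0,\rho\} \leq d$.
\end{proof}

\subsection{Fibers of dimension at most two}
Here we must control all linear sections through $\Gamma$, including the reducible ones. The next proof follows an idea from Mather's work on generic projections (\cite{M}).

\begin{lemma}\label{mather}
Let $Y \subset X$ be cut out by any $m$-dimensional subspace $A \subset V_\Gamma$. Then $Y$ is reduced of pure dimension $k$, and each $(k-1)$-dimensional component of $\Sing Y$ has degree at most $m$.
\end{lemma}

\begin{proof}
Another $k$ forms cut $Y$ in the reduced finite scheme $\Gamma$. So $Y$ is a local complete intersection, it is smooth along $\Gamma$, and each of its components meets $\Gamma$. This gives the first assertion. For the second, cut by $k-1$ general members of $V_\Gamma$. We may then assume $k=1$, and we must show that $Y$ has at most $m$ singular points.

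Consider the variety of tuples $(V_\Gamma,A,p_1,\ldots,p_l,\ell_1,\ldots,\ell_l)$, where the $p_i \in Y$ are distinct and $0 \neq \ell_i \in A$ is tangent to $X$ at $p_i$. Suppose that it dominates the Grassmannian of spaces $V_\Gamma$, and choose a general smooth point at which it is submersive. Write $V_\Gamma=A \oplus \C\ell_0$, and normalize the $p_i$ by $\ell_0(p_i)=1$. Define
$$
\epsilon \colon \Hom(A,V/A) \to \C^l, \qquad \psi \mapsto (\psi(\ell_i)(p_i))_i.
$$
Differentiating $\ell_i(p_i)=0$ shows that $\epsilon$ kills the deformations of $A$ induced by deformations of the tuple. By submersivity, these surject onto $\Hom(A,V/V_\Gamma)$. So the image of $\epsilon$ equals $I:=\epsilon(\Hom(A,\C\ell_0))$. On the other hand, this image is $V \cdot I$. Since $V$ generates the algebra $\C^l$, the subspace $I$ is an ideal. No coordinate vanishes identically on $I$, so $l=\dim I \leq m$.
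\end{proof}

\begin{lemma}\label{hopf}
Assume that $Z$ is not uniruled, $k \geq 2$, $m \leq 2$, and $\rho<d$. Then $\ker \theta_\Gamma$ contains no non-zero decomposable vector.
\end{lemma}

\begin{proof}
By Lemma \ref{linear}, we may assume that $F$ is not linear. Take $A$ and $Y$ as in Lemma \ref{mather}. We first show that every component of $Y$ dominates $Z$.

Suppose that a component $Y'$ has image $Z' \neq Z$. Let $T \subset X^0$ be the fiber of $Y'$ over a general point $z \in Z'$. It is projective of positive dimension. A non-zero conormal vector of $Z'$ at $z$ pulls back to a nowhere zero section of $N^*_{Y/X}=\cO(-1)^m$ on $T \setminus \Sing Y$. Hence $T \setminus \Sing Y$ contains no complete curve, so $T \cap \Sing Y$ is non-empty of codimension at most one in $T$. Thus a $(k-1)$-dimensional component of $\Sing Y$ dominates $Z'$. By Lemma \ref{mather}, this component has degree at most two, so it is rational.

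But $Z'$ contains $f(x)$ for some $x \in \Gamma$, which is a very general point of $Z$. Therefore $Z'$ is a point, $k=m=2$, and $Y'$ is the fiber $F$ through $x$. Since $F$ is not linear, $\dim V_x/V_F \geq 3$. As $V_\Gamma$ is a general $4$-dimensional subspace of $V_x$, we get $\dim (V_\Gamma \cap V_F) \leq 1$. This contradicts $A \subset V_\Gamma \cap V_F$.

By generic smoothness, $\theta_Y(\wedge^m A)$ now vanishes on no component of $Y$. It defines an effective Cartier divisor of degree $\rho$, which $k-1$ general members of $V_\Gamma$ cut in a finite scheme of length $\rho$. If $\theta_\Gamma(\wedge^m A)=0$, this scheme contains $\Gamma$, contradicting $\rho<d$.
\end{proof}

\section{Double point inequalities}\label{dp}

In this section, we apply a version of the double point formula (cf. \cite[Section 9.3]{Fu}) to a general fiber. Let $N$ be the normal bundle of $X$ in $\P^r$.

\begin{lemma}\label{double}
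Let $F \subseteq X$ be a smooth subvariety of dimension $m$ and degree $\delta$. Put $\nu_j:=c_j(N(-1)).H^{m-j}.F$.
\begin{enumerate}[\indent$(1)$]
\item We have $d\delta \geq \nu_0+\cdots+\nu_m$.
\item Let $D$ be an effective divisor on $X$ with $D|_F \equiv 0$ and multiplicity at least $\mu$ along $F$. Then $\delta\, D.H^{n-1} \geq \mu\nu_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Blow up $F \times X$ along the diagonal. Let $E$ be the exceptional divisor and $H_1,H_2$ the two hyperplane classes. The secant lines define a globally generated bundle of rank two with Chern roots $H_1$ and $H_2-E$. So the classes $\Sigma_j:=\sum_{i=0}^j H_1^i(H_2-E)^{j-i}$ are non-negative on effective cycles.

The divisor $E$ is the bundle of lines in $T_X|_F$, and $(H_2-E)^{n-1+i}|_E$ pushes forward to the degree $i$ part of $c(T_X(-1))^{-1}|_F$. Since $c(N(-1))=(1-H)^{-1}c(T_X(-1))^{-1}$, we have $E.\Sigma_{n-1+j}.H_2^{m-j}=\nu_j$. Expanding, and writing $D$ also for its pull-back from $X$, we find
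$$
\Sigma_{n+m}=d\delta-\sum_{j=0}^m \nu_j, \qquad (D-\mu E).\Sigma_{n+m-1}=\delta\, D.H^{n-1}-\mu\nu_m.
$$
Both numbers are non-negative, because $D-\mu E$ is effective.
\end{proof}

Let $F$ now be a general fiber of a fibration, with the notation of Section \ref{ram}. Its normal bundle in $X$ is trivial, so $c(N(-1))|_F=(1-H)^{-k}c(N_{F/\P^r}(-1))$. The bundle $N_{F/\P^r}(-1)$ is globally generated, and its degree is $(K_F+(m+1)H).H^{m-1} \geq 2\delta-2$. Dropping its higher Chern classes and using Lemma \ref{double} (1), we get
\begin{align}
\nu_m &\geq \delta\binom{n-1}{m}+(2\delta-2)\binom{n-2}{m-1}, \label{num}\\
d &\geq \binom{n}{k}+\Big(2-\frac{2}{\delta}\Big)\binom{n-1}{k}. \label{binom}
\end{align}

\begin{lemma}\label{quadric}
Assume that $k \geq 2$ and $m \geq 3$. If $F$ is a quadric, then $\rho>mk(k+1)$.
\end{lemma}

\begin{proof}
First, the span $\Pi \simeq \P^{m+1}$ of $F$ misses a general fiber. Otherwise $\Pi \cap X$ has a component of dimension at least $k \geq 2$ other than $F$, and this component meets $F$ at least in a curve. Along that curve $\Pi$ is tangent to $X$. So $N_{F/\Pi}=\cO(2)$ embeds there in $N_{F/X}=\cO^k$, which is impossible.

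Let $G$ be the Grassmannian of $m$-dimensional subspaces $A \subset V$. For $x \in X^0$, let $F_x$ be the fiber through $x$. The discriminant of $F_x \cap \{A=0\}$ is a quadratic form $h_x$ in the image of $\wedge^m A$ in $\wedge^m H^0(F_x,H)$. The rational map $\chi \colon X \dashrightarrow |\cO_G(2)|$, $x \mapsto [h_x]$, factors through $Z$. It is given by a section $h$ of $\cO_X(D) \boxtimes \cO_G(2)$, for some divisor $D$, with $h_x \neq 0$ outside codimension two.

We claim that $2R-D$ is linearly equivalent to an effective divisor. On the incidence variety $I:=\{(x,A) \mid A \subset V_x\}$, the maps $\theta_x$ form a section $\theta$ of $\cO_X(R) \boxtimes \cO_G(1)$. For $x \in X^0$, the restriction $h_x|_{I_x}$ is a non-zero multiple of $\theta_x^2$. So $\theta^2/h$ is a rational section of $2R-D$ on $X$. If it has a pole along a prime divisor $\Delta \subset X \setminus X^0$, then $h_x|_{I_x}=0$ for all $x \in \Delta$.

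Take a general $x \in \Delta$ and a component $T \ni x$ of the fiber of $\chi$. Then $\dim T \geq m$. If $T \subset \Delta$, then $h_x$ vanishes on every $A$ whose zero set meets $T$, so $h_x=0$, which is false. Otherwise $T$ meets $X^0$, and $h_x$ is the discriminant form of a smooth quadric. A general linear space of codimension $m$ through any given point is transversal to that quadric, so $h_x|_{I_x} \neq 0$. This proves the claim.

Now take a general $A \subset V_F$. By the first paragraph and Bertini's theorem, $\{A=0\}$ is transversal to a general fiber. So $h(\cdot,A)$ defines a divisor in $|D|$. It has multiplicity at least $2m$ along $F$, since each of the $m$ forms spanning $A$ vanishes on $\Pi$. Lemma \ref{double} (2) and \eqref{num} give
$$
\rho \geq \frac{D.H^{n-1}}{2} \geq m\left[\binom{n-1}{m}+\binom{n-2}{m-1}\right].
$$
For $m \geq 3$, the bracket is at least $\binom{k+2}{3}+\binom{k+1}{2}=k(k+1)(k+5)/6>k(k+1)$.
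\end{proof}

\section{Smooth projective varieties of degree at most $k(r-k)+2$}\label{proofA}

In this section, we prove Theorem \ref{A} and Corollary \ref{B}. We use the following consequence of Vandermonde's identity:
\begin{equation}\label{vand}
\binom{a+b}{a} \geq 1+ab+\binom{a}{2}\binom{b}{2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
The listed varieties give equality. In particular, in $(c)$ we have $r=2k+3$ and $d=(k+1)(k+2)$. The cases $k=1$ and $k=n$ follow from the two theorems of \cite{KP} recalled in the introduction.

So let $2 \leq k<n$ and $d \leq k(r-k)+2$. By Proposition \ref{mindeg}, it suffices to reach a contradiction when $X$ lies on no $(n+1)$-fold of degree $e$. We use the notation of Section \ref{ram} for the MRC fibration, and put
$$
\gamma:=(K_X+mH).H^{n-1}=2g-2-(k-1)d, \qquad s:=e+1, \qquad y:=d-ks.
$$
Since $K_Z$ is pseudo-effective and $\theta_C \neq 0$, we have $\gamma \geq \rho \geq 0$. By Convention (3) and the degree hypothesis,
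$$
s \geq n=k+m, \qquad y \leq y_0:=k(m-1)+2.
$$
In particular, $e \geq 2$ and $2g-2 \geq d$, so Proposition \ref{cast} applies.

\medskip
\noindent\emph{Case 1: $\gamma<d$.}
Let $\eta=0$ if $C$ is linearly normal, and $\eta=1$ otherwise. If $\gamma>0$, then $y \geq 1$ by \eqref{pi}, and
\begin{equation}\label{genus}
g \leq \binom{k}{2}s+k(y-\eta).
\end{equation}
Indeed, for $y<s+2\eta$ this is Proposition \ref{cast} (1) and (3). For $y \geq s+2\eta$ it follows from $2g \leq kd+1$.

Suppose that $C$ carries a line bundle $M$ of degree at most $\gamma$ and of type $(u_0,u)$, where $u_0 \geq 2$ and $u>y$. Put $t:=\min\{u-y,e\} \geq 1$. We claim that
\begin{equation}\label{key}
y \geq u_0+1+(k-1)t.
\end{equation}
Note that $\gamma>0$, because $h^0(M) \geq 2$. Applying Proposition \ref{cast} (2) and (3) with $y+t$ in place of $u$, we get $h^1(M) \leq \binom{k}{2}s-(k-1)(t-\eta)$. By Riemann-Roch and \eqref{genus},
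$$
u_0-h^1(M) \leq \gamma+1-g=g-1-(k-1)d \leq y-k\eta-1-\binom{k}{2}s.
$$
Adding these two inequalities gives \eqref{key}.

If $m \leq 2$, Lemmas \ref{type} and \ref{hopf} allow us to take $M=R|_C$, $u_0=m(k-1)+1$, and $u=mk+1>y_0$. Then \eqref{key} gives $y \geq y_0+2k-m-1>y_0$, a contradiction.

Let $m \geq 3$. Suppose that $F$ has positive sectional genus. A general $(k+1)$-dimensional linear section of $X$ is then fibered over $Z$ in curves of positive genus, so it is not uniruled. This is impossible, since its canonical divisor has degree $\gamma-d<0$. So $F$ has sectional genus zero. It is therefore a linear space, a scroll over $\P^1$, or a quadric (see \cite[Chapter 3]{BS}).

If $F$ is linear, take $M=R|_C$. By Lemma \ref{linear} and \eqref{vand}, we have $u_0 \geq m(k-1)+1$ and $u \geq km+1+\binom{m}{2}$. So $t \geq m$, and \eqref{key} gives $y \geq 2m(k-1)+2>y_0$.

If $F$ is a scroll, take $M$ from Lemma \ref{scroll}. Then $u>u_0 \geq y_0$ by \eqref{vand}, and \eqref{key} gives $y>y_0$.

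If $F$ is a quadric, then $\gamma>mk(k+1)$ by Lemma \ref{quadric}. But \eqref{genus} gives
$$\gamma \leq (k+1)y_0-2=(m-1)k(k+1)+2k.$$
All three possibilities are contradictory.

\medskip
\noindent\emph{Case 2: $\gamma \geq d$.}
Here $y \geq s$ by \eqref{pi}. We first note that
\begin{equation}\label{extremal}
g=\pi \quad\Longrightarrow\quad H^0(X,K_X+(m-1)H) \neq 0.
\end{equation}
Indeed, if $g=\pi$, Proposition \ref{cast} (1) gives a non-zero section of $K_C-kH$, and it lifts because $X$ is ACM.

If $y=s$, then $g=\pi$ and $\gamma=d$ by \eqref{pi}. The effective divisor in \eqref{extremal} then has degree zero, so $-K_X=(m-1)H$. As $X$ is not Fano, this forces $m=1$. Thus $y \geq k+1>y_0$ if $m=1$, and $y \geq k+3>y_0$ if $m=2$. We conclude that
\begin{equation}\label{small}
m \geq 3 \quad\text{and}\quad s<y \leq y_0.
\end{equation}

Suppose that $F$ is not linear. By \eqref{binom} and \eqref{small},
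$$
\binom{n}{k}+\binom{n-1}{k}-(k+1)(y_0-1) \leq d-(k+1)(y_0-1) \leq 1,
$$
and the first inequality is strict unless $F$ is a quadric. For $m=3$, the left side equals $(k+1)(k^2-4k+6)/6$. When $m$ grows by one, it grows by at least $\binom{k+3}{4}+\binom{k+2}{3}-k(k+1)>0$. Hence $k=2$, $m=3$, $d=16$, $s=5$, and $F$ is a quadric. Now $g \leq \pi=18$ gives $\gamma \leq 18$, contradicting Lemma \ref{quadric}.

So $F$ is linear, and $R|_C$ has type $(u_0,u)$ with $u_0=\binom{n-1}{m} \geq 4$ and $u=\binom{n}{m}$. Put $c:=(d-e-u)_+$. By \eqref{small},
\begin{equation}\label{cbound}
d-e-u \leq k^2(m-1)+k+2-\binom{k+m}{k}.
\end{equation}
For $m=3$, the right side equals $3-(k+1)(k-3)(k-4)/6$. It decreases with $m$, since $\binom{k+3}{4}>k^2$. Thus $c \leq 3 \leq e$, and $h^1(C,R) \leq c$ by Proposition \ref{cast} (4). Riemann-Roch gives
$$
g-1-(k-1)d=\gamma+1-g \geq u_0-c>0.
$$
By \eqref{pi}, the number $z:=d-(2k-1)s$ is positive. Also $z=y-(k-1)s \leq m+2-k^2<s$. Since $K_F=-(m+1)H$, we have $g<\pi$ by \eqref{extremal}. So \eqref{pi} yields
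$$
u_0-c \leq kz-2.
$$
If $k \geq 3$, this is impossible, because $u_0 \geq km$ by \eqref{vand} and $z \leq m-7$.

If $k=2$, it reads $m+1-c \leq 2z-2 \leq 2m-6$. By \eqref{cbound}, we have $c \leq 2$, and $c=0$ for $m \geq 5$. Hence $c=0$, $m \geq 7$, and $2z \geq m+3$. But then
$$d=3y-2z \leq 5m-3<\binom{m+2}{2}=u,$$
although $\C^\Gamma$ has a subspace of dimension $u$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
The cases $k=0$ and $k=1$ give $(a)$ and $(d)$. For $k \geq 2$, Theorem \ref{A} gives $(k-2)(r-k-2) \leq 0$. If $r-k=1$, we are in $(b)$. Otherwise equality holds in Theorem \ref{A}, with $k=2$ or $r-k=2$.

For $k=2$, we get a K3 surface or the product of $\P^1$ and a quartic surface. For $r-k=2$, we get a Castelnuovo variety of codimension two and degree $2n+2$. It is ACM and its curve section is a complete intersection of type $(2,n+1)$, so it is one too. Finally, the varieties in $(a)$, $(b)$, and $(c)$ are simply connected, while those in $(d)$ are irregular.
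\end{proof}

\section{Smooth projective varieties of degree at most $r+n+1$}\label{proofC}

In this section, we prove Theorem \ref{C}. The main work concerns the case $k=1$. In the next two statements, $n \geq 3$, and $f \colon X \to B$ is a morphism onto a curve of genus $q \geq 1$. Its general fiber $F$ is rationally connected of degree $\delta \geq 2$. We denote by $S$ a general surface section of $X$.

\begin{lemma}\label{4n}
We have $d \geq 4n$.
\end{lemma}

\begin{proof}
Lemma \ref{double} (1), applied to $X$ itself, gives $d^2 \geq \nu_0+\cdots+\nu_n$, where $\nu_j=c_j(N(-1)).H^{n-j}$. By Noether's formula,
$$
\nu_0=d, \quad \nu_1=2d+2g-2, \quad \nu_2=4d+2(K_S+H)^2-12\chi(\cO_S).
$$
Let $\xi$ be the tautological class on the projectivized bundle of $1$-jets of $H$. It is nef, and $\nu_j=\xi^{n+j}.H^{n-j}$. A non-zero holomorphic $1$-form on $X$ makes $\xi-H$ effective. So the $\nu_j$ are non-decreasing. It therefore suffices to prove either that $\nu_1 \geq 4d-4$, or that $g \geq 2$ and $\nu_2 \geq 4d$.

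If $S$ is ruled, it is not a scroll, as $\delta \geq 2$. So $K_S+H$ is nef (\cite[Chapter 7]{BS}). Since $\chi(\cO_S) \leq 0$ and $K_S^2 \leq 0$, we get $\nu_2 \geq 4d$ and $4(g-1) \geq d$.

Let $S$ be non-ruled, so that $g \geq 2$. If $K_S.H \geq d-4$, then $\nu_1 \geq 4d-4$. Otherwise $K_S.H \leq d-6$ by parity. Write $K_S=K_0+\sum E_i$, where $K_0$ comes from the minimal model and the $E_i$ are the total exceptional divisors. Put $\gamma_0:=K_0.H \leq d-6$. Then $H^0(K_0)$ injects into $H^0(K_0|_C)$, so Clifford's theorem gives $\chi(\cO_S) \leq p_g(S) \leq \gamma_0/2+1$. Hence
$$
(K_S+H)^2=K_0^2+2\gamma_0+d+\sum(2H.E_i-1) \geq 3\gamma_0+6 \geq 6\chi(\cO_S),
$$
and $\nu_2 \geq 4d$.
\end{proof}

\begin{proposition}\label{irr}
We have $d \geq r+n+2$.
\end{proposition}

\begin{proof}
Suppose that $d \leq r+n+1=e+2n+1$. Lemma \ref{4n} gives $d \leq 2e+2$. If $2g-2 \geq d$, Clifford's theorem shows that $C$ is a canonical curve. Then $X$ is ACM, contradicting $q \geq 1$. So $2g-2<d$. Thus $S$ is ruled, and $F$ has sectional genus zero. We will show that
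\begin{equation}\label{goal}
r+1 \leq 2d/3.
\end{equation}
This contradicts $d \leq r+n+1$, because $r \geq 2n$ by the Barth-Larsen Theorem.

First let $\delta=2$. By flatness, every fiber is a quadric in an $n$-plane. So $X \in |2H-f^*\mathfrak b|$ in $\P(E)$, where $E$ has rank $n+1$ and is generated by $V \subset H^0(E)$. Put $b:=\deg \mathfrak b$. Then $d=2\deg E-b$, and the discriminant gives $(n+1)b \leq 2\deg E$. By adjunction,
$$2g-2=2(2q-2+\deg E-b) \geq d-b,$$
so $b>0$. A quotient $E \to \cO_B$ would thus give a curve in $X$ of $H$-degree zero. Hence $H^0(E^\vee)=0$.

For a general effective divisor $\mathfrak d$ of degree $q-1$, we have $h^0(K_B-\mathfrak d)=1$. As $E^\vee$ is a subbundle of a trivial bundle, it follows that $H^0(E^\vee(K_B-\mathfrak d))=0$. So $h^1(E) \leq (q-1)(n+1)$, and
$$r+1 \leq h^0(E) \leq \deg E \leq \tfrac{n+1}{2n}\,d \leq 2d/3.$$

Now let $\delta \geq 3$. Then $F$ is a rational scroll or a Veronese surface, so $\delta \geq n-1$. On $S$, write $H=H_0-\sum m_iE_i$, where $H_0$ comes from a $\P^1$-bundle over $B$ and $0<m_i \leq \delta$. Then $K_{S/B}.H+d/\delta=\sum(m_i-m_i^2/\delta) \geq 0$. Therefore $g-1 \geq d/3+(q-1)\delta$, and
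$$
h^0(\cO_C(1))=d+1-g \leq 2d/3-(q-1)\delta.
$$
Since $r+1 \leq h^0(\cO_C(1))+n-1$, this proves \eqref{goal} for $q \geq 2$.

Let $q=1$. For any smooth curve section $C'$, the Koszul complex and Kodaira vanishing give an exact sequence
$$
0 \to V_{C'} \to H^0(\cO_X(1)) \to H^0(\cO_{C'}(1)) \to V_{C'} \otimes H^1(\cO_X) \to H^1(\cO_X(1)) \to 0.
$$
Here $h^1(\cO_X)=1$. A non-zero functional on $H^1(\cO_X(1))$ would vanish on $V_p \cdot H^1(\cO_X)$ for some point $p \in \P^r$. This contradicts the exact sequence for a smooth section $C'$ with $V_{C'} \subset V_p$, which exists by Bertini's theorem. So $H^1(\cO_X(1))=0$, and $r+1 \leq h^0(\cO_X(1))=h^0(\cO_C(1)) \leq 2d/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose first that $k \geq 2$. If $e=1$ or $d \leq 2r-2$, we are in $(a)$ by Corollary \ref{B}, since the product in $\P^7$ has degree $12>r+n+1$. Otherwise $e=2$ and $d=2n+3$. For $n=3$ this is $(b)$.

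For $n \geq 4$, we have $\Pic(X)=\Z H$, so $k=n$ and $2g-2 \geq (n-1)d$. As $d<3n$, Proposition \ref{cast} and \eqref{pi} show that $X$ lies on a quadric. All hyperplane sections of $X$ are integral, so this quadric has rank at least $5$. By Klein's theorem $d$ is even, a contradiction.

Now let $k=1$. By Proposition \ref{irr}, the fibers are linear. So $X=\P(E)$ for a very ample bundle $E$ of rank $n$ on a curve of genus $q \geq 1$. For $q \geq 2$, Ionescu and Toma (\cite{IT}) proved that $h^0(\det E) \geq h^0(E)+n-2$. Thus $h^0(\det E) \geq r+n-1>d/2+1$, and $\det E$ is non-special by Clifford's theorem. Hence $d \geq r+n+q-2$, and $q \leq 3$.
\end{proof}

All three genera occur in Theorem \ref{C} $(c)$. Non-special linearly normal scrolls have $d=r+1+n(q-1)$, which covers $q=1,2$. The Segre product of $\P^{n-1}$ and a smooth plane quartic has $q=3$ and $d=4n=r+n+1$.

\end{document}
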